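# The graph complement conjecture holds asymptotically

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Graph Complement Conjecture asserts that $\operatorname{mr}(G)+\operatorname{mr}(\overline G)\le n+2$ for every graph $G$ on $n$ vertices, where $\operatorname{mr}$ is the minimum rank of a real symmetric matrix with the off-diagonal pattern of $G$. We prove that $\operatorname{mr}(G)+\operatorname{mr}(\overline G)\le(1+o(1))n$. The leading constant is best possible.

## 1. Introduction

For a graph $G$ on $V=\{1,\dots,n\}$, let $\mathcal S(G)$ be the set of real symmetric matrices $A$ such that, for $x\ne y$, we have $A_{xy}\neq0$ exactly when $xy$ is an edge. Let $\operatorname{mr}(G)$ be the minimum rank in $\mathcal S(G)$, and let $M(G)=n-\operatorname{mr}(G)$ be the maximum nullity.

A central task in the inverse eigenvalue problem of a graph is to construct matrices in $\mathcal S(G)$ of large nullity. The standard tools are transversality conditions, such as the strong Arnold property [5] and its rooted version, the strong nullity interlacing property [1, 2].

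Two conjectures from a 2006 AIM workshop predict how much nullity is always available. The first, $M(G)\ge\delta(G)$, was recently proved by Hall [6]. The second is open (see [3, 4]).

**Graph Complement Conjecture.** $\operatorname{mr}(G)+\operatorname{mr}(\overline G)\le n+2$.

**Previous bounds.** Barioli, Fallat, Gupta and Li [4] proved the upper bound $(1+1/\sqrt2)n+1$ for $n\ge 4$. Their degeneracy argument, combined with Hall's theorem, gives $\sqrt2\,n+O(1)$.

Known results yield slightly more. If $G$ has degeneracy $k$, then Hall's theorem, in its minor-monotone form, gives $\operatorname{mr}(G)\le n-k$. Mitchell [10] gives $\operatorname{mr}(\overline G)\le 2k+O(1)$. Hence $2\operatorname{mr}(G)+\operatorname{mr}(\overline G)\le 2n+O(1)$, and by symmetry $\operatorname{mr}(G)+\operatorname{mr}(\overline G)\le\frac43n+O(1)$. I know of no better general bound.

We prove the conjecture up to a lower-order term.

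**Theorem 1.** For every $\eta>0$ there is $n_0$ such that every graph $G$ on $n\ge n_0$ vertices satisfies
$$\operatorname{mr}(G)+\operatorname{mr}(\overline G)\le(1+\eta)n .$$
Moreover, the bound is witnessed by matrices $A\in\mathcal S(G)$ and $B\in\mathcal S(\overline G)$ that together have at most $\eta n$ negative eigenvalues.

Equivalently, $M(G)+M(\overline G)\ge(1-o(1))n$. The leading constant is optimal, since the path has minimum rank $n-1$.

Let $q(G)$ be the minimum number of distinct eigenvalues of a matrix in $\mathcal S(G)$. Since $q(G)\le\operatorname{mr}(G)+1$, we also obtain $q(G)+q(\overline G)\le(1+o(1))n$. This is the asymptotic form of a conjecture of Levene, Oblak and Šmigoc [8].

The exact bound $n+2$ remains open. Our error term decays very slowly, and we do not claim that the matrices are semidefinite or have the strong Arnold property.

**Method.** Semidefinite complementarity gives two matrices with the required zeros and rank sum at most $n+2$. The difficulty is that entries on edges may also vanish.

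These solutions need not be transversal, but they are stable in a weaker, topological sense. This is enough for analogues of the supergraph and decontraction lemmas of [1]. It allows us to modify the graph by two kinds of moves, each costing $2$ in rank. We show that $o(n)$ moves bring any graph to a form in which the vanishing entries can be repaired at cost $o(n)$.

The only nonelementary tool is Brouwer's fixed point theorem.

## 2. Stable certificates

Let $\mathrm{Sym}$ be the space of real symmetric $n\times n$ matrices, with the Frobenius inner product. Let $L(G)\subseteq\mathrm{Sym}$ consist of the matrices that vanish at all off-diagonal non-edges of $G$. For graphs $G,H$ on $V$, not necessarily complementary, define three subsets of $\mathrm{Sym}\times\mathrm{Sym}$:

- $L(G,H)=L(G)\times L(H)$.
- $\Omega(G,H)$ is the open set of pairs $(A,B)$ in which all diagonal entries, all $A_{xy}$ with $xy\in G$, and all $B_{xy}$ with $xy\in H$ are nonzero.
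- $\mathcal R_m$ is the set of pairs $(P+E,\,Q+F)$ with $P,Q$ positive semidefinite, $\operatorname{rank}P+\operatorname{rank}Q\le n$, and $\operatorname{rank}E+\operatorname{rank}F\le m$.

The set $\mathcal R_m$ is invariant under congruence in either coordinate.

Give the affine subspaces of each fixed dimension their usual topology. A compact set $K$ **traps** an affine subspace $\Lambda$ if $K$ meets every affine subspace in some neighbourhood of $\Lambda$. The subspaces trapped by $K$ form an open set, and trapping is preserved by invertible affine maps.

An **$m$-certificate** for $(G,H)$ is a compact set $K\subseteq\mathcal R_m\cap\Omega(G,H)$ that traps $L(G,H)$. The **excess** $\operatorname{ex}(G,H)$ is the least $m$ for which one exists, or $\infty$ if there is none. It is symmetric in $G$ and $H$. Put $\operatorname{ex}(G)=\operatorname{ex}(G,\overline G)$.

An $m$-certificate contains a pair in $\mathcal S(G)\times\mathcal S(H)$ with rank sum at most $n+m$ and with at most $m$ negative eigenvalues in total. So Theorem 1 follows once we show that, uniformly in $G$,
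$$\operatorname{ex}(G)=o(n).\tag{1}$$

When constructing a certificate, **it suffices to check $K\cap L(G,H)\subseteq\Omega(G,H)$** in place of $K\subseteq\Omega(G,H)$. Indeed, take a closed neighbourhood $N\subseteq\Omega(G,H)$ of $K\cap L(G,H)$. The closure of $K\setminus N$ is compact and misses $L(G,H)$, so it misses all nearby subspaces. Hence $K\cap N$ still traps $L(G,H)$.

**Lemma 2 (adding edges).** If $G'$ is a spanning subgraph of $G$, then $\operatorname{ex}(G,H)\le\operatorname{ex}(G',H)$.

*Proof.* We may assume $G=G'+xy$. Let $K$ be a certificate for $(G',H)$, and let $\Pi_t$ be the hyperplane $\{(A,B):A_{xy}=t\}$. For some small $t\ne0$, the set $K$ traps $L(G,H)\cap\Pi_t$.

The hyperplane $\Pi_t$ is transverse to $L(G,H)$. So if $\Lambda$ is close to $L(G,H)$, then $\Lambda\cap\Pi_t$ is close to $L(G,H)\cap\Pi_t$. Thus $K\cap\Pi_t$ is a certificate for $(G,H)$. ∎

The **compression** $G_{x\leftarrow y}$, due to Kelmans [7], is obtained by replacing $yw$ with $xw$ for every $w\notin\{x,y\}$ such that $yw\in G$ and $xw\notin G$. Its complement is $\overline G_{y\leftarrow x}$.

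**Lemma 3 (compressing an edge).** If $xy\in G$, then $\operatorname{ex}(G,H)\le\operatorname{ex}(G_{x\leftarrow y},H)$.

*Proof.* Let $K$ be a certificate for $(G_{x\leftarrow y},H)$. For $t>0$, obtain $A^{(t)}$ from $A$ by replacing row $x$ with $t\cdot(\text{row }x)+(\text{row }y)$, and then doing the same for columns. This is a congruence. The entries of $A^{(t)}$ at $xx$, $xy$ and $yy$ all equal $A_{yy}+O(t)$.

For $w\notin\{x,y\}$, the requirement $A^{(t)}\in L(G)$ has the following effect.

| Neighbours of $w$ in $G$ among $x,y$ | Condition on $A$ | Entries of $A^{(t)}$ on these edges |
|---|---|---|
| neither | $A_{xw}=A_{yw}=0$ | none |
| $x$ only | $A_{yw}=0$ | $tA_{xw}$ |
| $y$ only | $A_{yw}=-tA_{xw}$ | $-tA_{xw}$ |
| both | none | $A_{yw}+O(t)$ |

Hence $\Lambda_t=\{(A,B):(A^{(t)},B)\in L(G,H)\}$ tends to $L(G_{x\leftarrow y},H)$ as $t\to0$. For small $t$, the set $K$ traps $\Lambda_t$, so $K'=\{(A^{(t)},B):(A,B)\in K\}$ traps $L(G,H)$.

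On $K$, the entry $A_{yy}$ and the entries of $A$ appearing in the last column are bounded away from zero. Thus $K'\cap L(G,H)\subseteq\Omega(G,H)$ for small $t$. ∎

**Lemma 4 (a star forest costs two).** Let $x_1,\dots,x_p$ be distinct vertices, and let $S$ be a set of other vertices. Suppose each $w\in S$ has an index $j$ with $x_jw\notin H$, and let $j(w)$ be the least one. Put $F=\{x_{j(w)}w:w\in S\}$. Then
$$\operatorname{ex}(G,H)\le\operatorname{ex}(G,H+F)+2.$$

*Proof.* Let $K$ be an $m$-certificate for $(G,H+F)$. For $t>0$ put
$$u=\sum_jt^je_{x_j},\qquad C_w=t^{-j(w)}(ue_w^{\top}+e_wu^{\top}),\qquad N=\Big\{\Big(0,\sum_{w\in S}z_wC_w\Big):z\in\mathbb R^S\Big\}.$$
Every matrix $\sum z_wC_w$ has rank at most $2$.

The entry of $C_w$ at $x_jw$ is $t^{j-j(w)}$, and the positions with $j<j(w)$ are edges of $H$. So, modulo $L(H)$, the matrix $C_w$ tends to the symmetric matrix unit at $x_{j(w)}w$ as $t\to0$. Therefore $L(G,H)\oplus N\to L(G,H+F)$, and $K$ traps $L(G,H)\oplus N$ for small $t$.

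Fix such a $t$. If $\Lambda$ is close enough to $L(G,H)$, then $\Lambda\oplus N$ contains a point of $K$. The $N$-component of this point is bounded independently of $\Lambda$. Hence, for a large closed ball $N_0\subseteq N$ centred at $0$, the compact set $K'=K+N_0\subseteq\mathcal R_{m+2}$ traps $L(G,H)$.

A point of $K'\cap L(G,H)$ has the form $(A,\,B-\sum z_wC_w)$, where $(A,B)\in K$ and necessarily $z_w=B_{x_{j(w)}w}$. For $w\in S$, its entry at an edge $x_jw$ of $H$ is
$$B_{x_jw}-t^{\,j-j(w)}B_{x_{j(w)}w},\qquad j\ne j(w).$$
On $K$, both entries of $B$ in this expression are bounded and bounded away from zero. So the expression is nonzero if $t$ was chosen small enough. All other entries that must be nonzero are unchanged. ∎

## 3. Certificates from complementarity

From now on $H=\overline G$. We view $G$ as a colouring of the complete graph, with the edges of $G$ **red** and those of $H$ **blue**. Define
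$$d(x,y)=\#\{w\notin\{x,y\}: xw\text{ is red and }yw\text{ is blue}\}.$$
Let $J$ be the all-ones matrix.

**Lemma 5.** The space $L(G,H)$ is trapped by a compact set $K_0$ of pairs $(P+J,Q+J)$ with $P,Q$ positive semidefinite and $PQ=0$. In particular, $K_0\subseteq\mathcal R_2$.

*Proof.* We use the standard parametrization of complementary pairs. Write $X\in\mathrm{Sym}$ as $X=P-Q$, where $P$ and $Q$ are its positive and negative parts. They depend continuously on $X$, and $PQ=0$. Let
$$K_0=\{(P+J,Q+J):\|X\|\le4n^2\}.$$

Let $\pi(A,B)$ be the symmetric matrix with zero diagonal whose entry is $A_{xy}$ on blue pairs and $-B_{xy}$ on red pairs. Its kernel is $L(G,H)$. Every nearby affine subspace has the form $\{\pi=\varphi\}$, where $\varphi$ is a small affine map into the zero-diagonal matrices.

Let $\operatorname{Diag}X$ be the diagonal part of $X$. From $\operatorname{tr}PQ=0$ we get $-\sum_{x\ne y}P_{xy}Q_{xy}=\sum_xP_{xx}Q_{xx}$. Summing over ordered pairs therefore gives
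$$
\begin{aligned}
\langle\pi(P,Q)+\operatorname{Diag}X,\;X\rangle
&=\sum_{\text{blue}}P_{xy}^2+\sum_{\text{red}}Q_{xy}^2+\sum_x\big(P_{xx}^2-P_{xx}Q_{xx}+Q_{xx}^2\big)\\
&\ge\frac{(\operatorname{tr}P)^2+(\operatorname{tr}Q)^2}{2n}\ \ge\ \frac{\|X\|^2}{2n}.
\end{aligned}
$$

Put $f(X)=(\pi-\varphi)(P+J,Q+J)+\operatorname{Diag}X$. Since $\|\pi(J,J)\|\le n$, we have $\langle f(X),X\rangle>0$ on the sphere $\|X\|=4n^2$ whenever $\varphi$ is small. By Brouwer's theorem, $f$ has a zero in the ball. The off-diagonal part of the equation $f(X)=0$ says that $(P+J,Q+J)$ lies in $\{\pi=\varphi\}$. ∎

The next proposition describes when $K_0$ can be turned into a certificate cheaply.

**Proposition 6.** Let $X,Y$ be disjoint vertex sets, and let $\mathcal D\subseteq X\times Y$, $R\in L(G)$ and $R'\in L(H)$. Suppose that:

1. $d(x,y)=0$ for all $(x,y)\in\mathcal D$.
2. Any two vertices of $X$ with a common partner in $\mathcal D$ are joined in blue. Any two vertices of $Y$ with a common partner are joined in red.
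3. $R$ is nonzero on every red edge outside $\mathcal D$, and $R'$ is nonzero on every blue edge outside $\mathcal D$.

Then $\operatorname{ex}(G)\le2+\operatorname{rank}R+\operatorname{rank}R'$.

*Proof.* For $t>0$ let
$$g=I+t\sum_{\text{red }(x,y)\in\mathcal D}e_ye_x^{\top},\qquad h=I+t\sum_{\text{blue }(x,y)\in\mathcal D}e_xe_y^{\top}.$$
For a red pair $(x,y)\in\mathcal D$, condition 1 says that the closed neighbourhoods satisfy $N_G[x]\subseteq N_G[y]$. So congruence by $I+te_ye_x^\top$ preserves $L(G)$. Since $X\cap Y=\emptyset$, the matrix $g$ is the product of these elementary matrices. Thus $gL(G)g^\top=L(G)$, and likewise $hL(H)h^\top=L(H)$.

Let $(A,B)\in K_0\cap L(G,H)$. By condition 2,
$$(gAg^\top)_{xy}=A_{xy}+tA_{xx}\qquad\text{for every red }(x,y)\in\mathcal D.$$
Since $A_{xx}\ge1$ and $K_0$ is compact, one large $t$ makes all these entries nonzero for all such $A$. The diagonal entries of $gAg^\top=gPg^\top+(g\mathbf 1)(g\mathbf 1)^\top$ are at least $1$. The same statements hold for $hBh^\top$ and the blue pairs of $\mathcal D$.

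Now take $\lambda$ large. The affine map
$$(A,B)\mapsto(gAg^\top+\lambda R,\ hBh^\top+\lambda R')$$
maps $L(G,H)$ onto itself. By condition 3, it sends $K_0\cap L(G,H)$ into $\Omega(G,H)$. The image of $K_0$ gives the required certificate. ∎

## 4. Two moves

The rest of the proof is combinatorial.

A **sweep** is specified by a colour $c$, a list of distinct vertices $x_1,\dots,x_p$, and a set $S$ of other vertices. For each $w\in S$, it recolours the first edge of colour $c$ among $x_1w,\dots,x_pw$, if there is one.

A **ladder** of length $\ell$ consists of distinct vertices $x_1,\dots,x_\ell,y_1,\dots,y_\ell$ such that all the **rungs** $x_iy_i$ have one colour and all the pairs $x_iy_j$ with $i<j$ have the other. To **compress the ladder** is to apply $G\mapsto G_{x_i\leftarrow y_i}$ for $i=1,\dots,\ell$ in turn.

A **move** is a sweep or a ladder compression.

**Lemma 7.** If one move turns $G$ into $G'$, then $\operatorname{ex}(G)\le\operatorname{ex}(G')+2$.

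*Proof.* Let $F$ be the set of recoloured edges or of rungs. Assume $F$ is red; the blue case is symmetric. For either move, Lemma 4 gives $\operatorname{ex}(G,H)\le\operatorname{ex}(G,H+F)+2$.

For a sweep, Lemma 2 gives $\operatorname{ex}(G,H+F)\le\operatorname{ex}(G-F,H+F)=\operatorname{ex}(G')$.

For a ladder, each rung is an edge of both $G$ and $H+F$, and compressing one rung does not affect the other rungs. Apply Lemma 3 to each rung, with $x_i\leftarrow y_i$ in the first graph and $y_i\leftarrow x_i$ in the second. Together with Lemma 2 this gives
$$\operatorname{ex}(G,H+F)\le\operatorname{ex}(G',\overline{G'}+F)\le\operatorname{ex}(G').\qquad∎$$

**Lemma 8 (cleaning).** Let $P,Q$ be vertex sets and $c$ a colour. The edges of colour $c$ between $P$ and $Q$ can be recoloured, with no other change, using:

(a) at most $D$ sweeps, if $P,Q$ are disjoint and each vertex of $Q$ meets at most $D$ of these edges;

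(b) at most $2\sqrt e$ sweeps, if $P,Q$ are disjoint or equal and there are $e$ such edges.

*Proof.* For (a), list $P$, take $S=Q$, and repeat.

For (b), suppose the graph formed by these edges has maximum degree $\Delta$ and $v$ non-isolated vertices. One sweep can remove a star with $\Delta$ edges.

Alternatively, split the $v$ vertices into two sides so that each vertex has a neighbour on the other side. Use the split given by $P,Q$ if they are disjoint, and a bipartition of a spanning forest otherwise. Listing the smaller side and taking the larger side as $S$ removes at least $v/2$ edges.

Since $e\le\Delta v/2$, one of these two sweeps removes at least $\sqrt e$ edges. This decreases $\sqrt e$ by at least $1/2$, and we iterate. ∎

## 5. Matrices without large triangles

Let $T$ be a $0/1$ matrix with column set $Q$. A **triangle** of size $\ell$ consists of rows $x_1,\dots,x_\ell$ and columns $y_1,\dots,y_\ell$ with $T(x_i,y_i)=1$ for all $i$ and $T(x_i,y_j)=0$ for $i<j$. The rows of a triangle are automatically distinct, as are its columns. The **height** $h(P)$ of a set $P\subseteq Q$ is the largest size of a triangle whose columns lie in $P$.

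If a row has a $1$ in $P$, then its set of zeros in $P$ has height less than $h(P)$. This is because the row and the column of that $1$ can be prepended to any triangle among those zeros.

To **peel** $P$ with threshold $D$, repeat the following step while possible. Choose a row that has a $1$ and more than $D$ zeros in the remaining set, and split off those zeros as a *piece*. At the end, $P$ is partitioned into

- pieces, each of size greater than $D$ and of height less than $h(P)$, and
- a *core*, on which every row either vanishes or has at most $D$ zeros.

Part (b) of the next lemma is in the spirit of stable regularity [9].

**Lemma 9.**

(a) For all $\ell$ and $\delta>0$ there is a constant $b=b(\ell,\delta)$ with the following property. If $h(Q)\le\ell$, then some real matrix with the same support as $T$ has rank at most $\delta|Q|+b$.

(b) For all $\ell,\kappa$, all $\gamma>0$ and every function $\theta:\mathbb N\to(0,1)$, there is $r_0$ with the following property. Suppose $h(Q)\le\ell$, $|Q|\le n$, and $Q$ is partitioned into at most $\kappa$ cells. Then for some $r\le r_0$ there are disjoint sets $P_1,\dots,P_r$, each inside a cell, that cover all but at most $\gamma n$ columns. On each $P_i$, every row either vanishes or has at most $\theta(r)n$ zeros.

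*Proof.* (a) Use induction on $\ell$. If $\ell=0$, then $T=0$. Otherwise put $b'=b(\ell-1,\delta/2)$ and peel $Q$ with a positive integer threshold $D\ge2b'/\delta$. By induction, the pieces contribute rank at most $\delta|Q|/2+b'|Q|/D\le\delta|Q|$.

Label the columns of the core by distinct real numbers. On the core, realize each nonzero row by the values of a polynomial of degree at most $D$ with exactly the required zeros. This contributes rank at most $D+1$, so $b=D+1$ works.

(b) Start with the partition into cells. Given a partition with $r$ parts, peel each part with threshold $\theta(r)n$. If the pieces have total size at most $\gamma n$, output the $r$ cores.

Otherwise pass to the partition into cores and pieces. It has at most $r+1/\theta(r)$ parts, and the sum $\sum_P|P|\,h(P)$ has dropped by more than $\gamma n$. This can happen at most $\ell/\gamma$ times, which bounds $r$. ∎

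## 6. Reduced colourings

Fix $0<\gamma<1/100$. From now on all constants depend only on $\gamma$, and $n$ is sufficiently large in terms of $\gamma$.

Let $\Phi$ be the sum of the squares of the red degrees. Call a colouring **reduced** if no ladder compression increases $\Phi$ by $n^2/\gamma$ or more. Since $0\le\Phi\le n^3$, **every colouring can be made reduced in at most $\gamma n$ moves.**

Call a pair $xy$ **$\varepsilon$-far** if both $d(x,y)$ and $d(y,x)$ exceed $\varepsilon n$. Put $\ell(\varepsilon)=\lceil2/(\gamma\varepsilon^2)\rceil$.

**Lemma 10.** If $n\ge4\ell(\varepsilon)/\varepsilon$, then a reduced colouring has no ladder of length $\ell(\varepsilon)$ whose rungs are all $\varepsilon$-far.

*Proof.* The compression $x\leftarrow y$ changes only the degrees of $x$ and $y$, and it increases $\Phi$ by $2\,d(x,y)\,d(y,x)$.

Suppose such a ladder exists, and compress it. When the rung $x_iy_i$ is reached, the earlier compressions have changed each of $d(x_i,y_i)$ and $d(y_i,x_i)$ by at most $2\ell(\varepsilon)\le\varepsilon n/2$. So the total increase in $\Phi$ is at least $\ell(\varepsilon)\varepsilon^2n^2/2\ge n^2/\gamma$, a contradiction. ∎

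We will use Lemma 10 only for $\varepsilon$ in a finite set determined by $\gamma$. The next lemma is an analogue of Rödl's theorem [11].

**Lemma 11.** There is $\alpha>0$ such that every reduced colouring has a partition $V=V_0\cup Z_1\cup\dots\cup Z_k$ with $|V_0|\le\gamma n$ and $|Z_i|\ge\alpha n$, with the following property. Each $Z_i$ can be assigned a colour so that every vertex of $Z_i$ has at most $\gamma|Z_i|$ edges of the other colour inside $Z_i$.

*Proof.* Put $\beta=\gamma/8$.

*Claim.* For each $\zeta>0$ there is $a>0$ such that every set $Z$ with $|Z|\ge\zeta n$ contains disjoint sets $P,Q$, both of size at least $an$, with this property: for some colour $c$, every vertex of $Q$ has at most $\beta|P|$ edges of colour $c$ to $P$.

Take $\varepsilon=\beta^2\zeta/4$, $\ell=\ell(\varepsilon)$ and $a=\beta^\ell\zeta/20$, and suppose the claim fails for $Z$. Call a vertex $v\notin P$ *balanced* on $P$ if it has more than $\beta|P|$ edges of each colour to $P$. Then, for every $P\subseteq Z$ with $|P|\ge an$, fewer than $2an$ vertices of $Z\setminus P$ are unbalanced on $P$.

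Choose disjoint sets $X,Y_1,W\subseteq Z$, each of size at least $\zeta n/4$. For $i=1,\dots,\ell$, given $Y_i$ with $|Y_i|\ge\beta^{i-1}\zeta n/4$, proceed as follows.

- Choose $x_i\in X$ balanced on both $Y_i$ and $W$.
- The vertex $x_i$ has at least $5an$ red neighbours in $Y_i$. Among them choose $y_i$ balanced on both the red and the blue neighbourhood of $x_i$ in $W$.
- Let $Y_{i+1}$ be the blue neighbourhood of $x_i$ in $Y_i$.

This produces a ladder whose rungs are all $\varepsilon$-far, contradicting Lemma 10. The claim follows.

Now put $m=\lceil1/\beta\rceil$. Starting from any set of at least $\gamma n$ vertices, apply the claim $2m$ times, each time inside the previous $Q$. This gives $2m$ disjoint sets $P$, all of size at least $\alpha n$ for a constant $\alpha>0$. Some $m$ of them come with the same colour $c$.

Choose independent uniformly random subsets of size $\lceil\alpha n\rceil$ from these $m$ sets, and let $U$ be their union. The expected number of edges of colour $c$ in $U$ is at most $(\beta+1/m)|U|^2/2\le\beta|U|^2$. Fix a choice satisfying this bound.

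At least half the vertices of $U$ have at most $4\beta|U|$ edges of colour $c$ in $U$. They form a set $Z_1$ as required, to which we assign the colour opposite to $c$. Remove $Z_1$ and repeat until fewer than $\gamma n$ vertices remain. ∎

## 7. Proof of Theorem 1

Use at most $\gamma n$ moves to reach a reduced colouring $\chi_0$. We will change it by sweeps into $\chi_1$ and then into $\chi_2$, to which Proposition 6 applies. Write $d_i$ for the function $d$ computed in $\chi_i$.

### Step 1. Monochromatic classes

Take the partition from Lemma 11. Call the sets $Z_i$ *classes*, and give each vertex outside $V_0$ the colour of its class. A vertex $v\notin V_0$ **conforms** to a class $Z$ in exactly the following cases, where edges are counted in $\chi_0$:

- $v$ and $Z$ are blue, and $v$ has at most $2\gamma|Z|$ red edges to $Z$;
- $v$ is blue, $Z$ is red, and $v$ has at most $2\gamma|Z|$ blue edges to $Z$;
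- $v$ and $Z$ are red, and $v$ has at most $3\gamma|Z|$ blue edges to $Z$.

Every vertex outside $V_0$ conforms to its own class. Call a pair **treated** if one end conforms to the class of the other. Obtain $\chi_1$ by colouring each treated pair blue if both its ends are blue, and red otherwise.

For each class $Z$, use Lemma 8(b) inside $Z$, and Lemma 8(a) for the other vertices conforming to $Z$. In total this takes at most $(2\sqrt\gamma+3\gamma)n$ sweeps.

Split each class into **cells** according to the set of classes to which a vertex conforms. Since $k\le1/\alpha$, the number of cells is at most a constant $\kappa$. Between any two cells, either all pairs are treated or none is. Put $\varepsilon_1=\gamma\alpha/2$.

**(A)** *If $x,y\notin V_0$, the pair $xy$ is untreated, and $d_0(x,y)\le\varepsilon_1n$, then $x$ is blue and $y$ is red.*

Suppose $x$ lies in a red class $Z$. Then $y$ has at most $\gamma|Z|+\varepsilon_1n+1\le2\gamma|Z|$ blue edges to $Z$, so $y$ conforms to $Z$, a contradiction. Hence $x$ is blue. If $y$ lay in a blue class $Z$, the same count with red edges would show that $x$ conforms to $Z$.

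**(B)** *If $x$ is blue, $y$ is red, and $d_0(x,y)\le\varepsilon_1n$, then $d_1(x,y)\le d_0(x,y)$.*

Let $xw$ be red and $yw$ be blue in $\chi_1$. Since $y$ is red, the pair $yw$ is untreated.

Suppose $xw$ is treated. Then $w$ lies in a red class $Z$ to which $x$ conforms. In $\chi_0$, the vertex $y$ then has at most $2\gamma|Z|+\varepsilon_1n\le3\gamma|Z|$ blue edges to $Z$. This makes $yw$ treated, a contradiction. So both pairs are untreated, and $w$ is counted by $d_0(x,y)$.

### Step 2. Edges between vertices of the same colour

Define a $0/1$ matrix $T$ indexed by $V\setminus V_0$. Set $T(v,w)=1$ exactly when $v$ and $w$ are distinct vertices of the same colour and the edge $vw$ has the opposite colour in $\chi_1$.

The matrix $T$ has no triangle of size $\kappa^2\ell(\varepsilon_1)$. Otherwise, by pigeonhole, it has one of size $\ell(\varepsilon_1)$ with all rows in one cell and all columns in one cell. Since $T$ has a $1$ between these cells, they have the same colour and the pairs between them are untreated. In particular the cells are distinct. The triangle is therefore a ladder in $\chi_0$, and by (A) its rungs are $\varepsilon_1$-far. This contradicts Lemma 10.

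Apply Lemma 9(b) to $T$ and the cells, with
$$s(r)=r4^r,\qquad\theta(r)=\min\Big\{\varepsilon_1,\ \frac{\gamma^2}{8\,s(r)^4}\Big\}.$$
We obtain sets $P_1,\dots,P_r$, with $r$ bounded in terms of $\gamma$. Write $s=s(r)$ and $\theta=\theta(r)$. The lemma gives:

**(C)** *Suppose $v$ and $P_j$ have the same colour $c$. Then in $\chi_1$, either all edges from $v$ to $P_j$ have colour $c$, or at most $\theta n$ of them do.*

### Step 3. The final colouring

For each vertex $v$, each $j$ and each colour $c$, record whether $v$ has at most $2\theta n$ edges of colour $c$ to $P_j$ in $\chi_1$. Split the sets $P_i$ according to these records. This gives at most $s$ sets. Those of size at least $\gamma n/s$ are called **types**.

Let $S_0$ be the set of vertices in no type, so $|S_0|\le3\gamma n$. Inside a type, every edge has the colour of that type.

A **block** is the set of edges between two distinct types. Every block has at least $\gamma^2n^2/s^2>4\theta n^2$ edges, so at most one colour can occur $2\theta n^2$ or fewer times in it. Obtain $\chi_2$ from $\chi_1$ by eliminating that colour from each block where there is one, and by making all edges that meet $S_0$ blue.

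Use Lemma 8(b) for the blocks, and one sweep for each vertex of $S_0$. This takes at most
$$2s^2\sqrt{2\theta}\,n+3\gamma n\le4\gamma n$$
sweeps. Since all vertices of a type have the same record, we have:

**(D)** *Suppose some vertex of a type $S$ has at most $2\theta n$ edges of colour $c$ to $P_j$ in $\chi_1$. Then in $\chi_2$, no edge of colour $c$ joins $S$ to another type contained in $P_j$.*

Statements (C) and (D) together give:

**(E)** *In $\chi_2$, every block between two types of the same colour is monochromatic.*

Call a block **mixed** if it is not monochromatic in $\chi_2$. A mixed block joins a blue type $S$ to a red type $S'$. Its pairs are untreated, and $\chi_2$ agrees with $\chi_0$ on it. Call it **nested** if $d_0(x,y)\le\theta n$ for some $x\in S$ and $y\in S'$.

**(F)** *If the block between $S$ and $S'$ is nested, then $d_2(x',y')=0$ for all $x'\in S$ and $y'\in S'$.*

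Take $x,y$ as in the definition of nested. By (B), $d_1(x,y)\le\theta n$. Suppose $x'w$ is red and $y'w$ is blue in $\chi_2$. Then $w\notin S_0$, so $w$ lies in a type $W\subseteq P_j$ for some $j$.

Assume first that $w$ is blue. Then $W\ne S'$, and $W\ne S$ because $x'w$ is red. By (D), the vertex $x$ has a red edge to $P_j$ in $\chi_1$; in particular $x\notin P_j$. By (C), $x$ has at most $\theta n$ blue edges to $P_j$. Hence $y$ has at most $2\theta n$ blue edges to $P_j$ in $\chi_1$. By (D), the edge $y'w$ is red in $\chi_2$, a contradiction.

If $w$ is red, the same argument applies after exchanging the two colours and exchanging $(x,x',S)$ with $(y,y',S')$. This proves (F).

### Step 4. Applying Proposition 6

We work in $\chi_2$. Let $X$ and $Y$ be the unions of the blue and the red types, respectively. Let $\mathcal D$ consist of all pairs in nested blocks. Condition 1 of Proposition 6 is (F).

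For condition 2, suppose $(x,y),(x',y)\in\mathcal D$ and $xx'$ is red. Let $S$ and $S'$ be the types of $x$ and $y$. Then $x'\notin S$, and by (E) all edges from $x'$ to $S$ are red. By (F), we have $d_2(x',y')=0$ for every $y'\in S'$. So all edges between $S'$ and $S$ are red, although this block is mixed. This is a contradiction. The statement for $Y$ is symmetric.

For condition 3, we build $R$ and $R'$ as sums of symmetric matrices with disjoint supports. The edges inside a type are covered by an all-ones principal submatrix, of rank $1$. A monochromatic block needs rank $2$, and the edges meeting $S_0$ need rank at most $2$. These contribute $O_\gamma(1)$ in total.

It remains to cover the mixed blocks that are not nested. In such a block, every pair with $x$ blue and $y$ red satisfies $d_0(x,y)>\theta n$. By (A), it also satisfies $d_0(y,x)>\varepsilon_1n\ge\theta n$. So all pairs of the block are $\theta$-far in $\chi_0$.

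By Lemma 10, neither the $0/1$ matrix of its red edges nor that of its blue edges has a triangle of size $\ell(\theta)$. Apply Lemma 9(a) with $\delta=\gamma/s^2$. Each of these two edge sets is then the support of a symmetric matrix of rank at most $2\gamma n/s^2+O_\gamma(1)$.

There are at most $s^2/2$ blocks. So $R$ and $R'$ each have rank at most $\gamma n+O_\gamma(1)$, and Proposition 6 gives
$$\operatorname{ex}(\chi_2)\le2\gamma n+O_\gamma(1).$$

We reached $\chi_2$ from $G$ in at most $\gamma n+(2\sqrt\gamma+3\gamma)n+4\gamma n$ moves. By Lemma 7,
$$\operatorname{ex}(G)\le(18\gamma+4\sqrt\gamma)\,n+O_\gamma(1).$$
Since $\gamma$ can be taken arbitrarily small, this proves (1), and with it Theorem 1. ∎
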